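\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}
\begin{document}

\noindent
{\bf\large Jacobians for unitary Hessenberg matrices from a rank 1 perturbation and its inverse}

\begin{quote}\small
Forrester and Rains answered two questions of Killip and Nenciu by calculating directly the
Jacobians from the parameters of a unitary, and of a real orthogonal, Hessenberg matrix to its
spectral data. We obtain both formulas by a short induction on the size of the matrix. Removing
one parameter is a rank 1 perturbation, and so is restoring it. The two perturbations give two
matrices of partial derivatives which are transposes of one another, so their determinants cancel
and need not be evaluated. The same argument covers tridiagonal matrices.
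\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The circular $\beta$-ensemble is the distribution of $n$ points on the unit circle with density
proportional to
\begin{equation}\label{cbe}
\prod_{1\le j<k\le n}|e^{i\theta_k}-e^{i\theta_j}|^\beta .
\end{equation}
Killip and Nenciu \cite{KN04} realized it as the spectrum of a unitary Hessenberg matrix with
independent parameters, and used real orthogonal Hessenberg matrices to do the same for the Jacobi
$\beta$-ensemble. Behind these models, as behind the tridiagonal models of Dumitriu and Edelman
\cite{DE02}, is a change of variables from the parameters of the matrix to its eigenvalues and the
first components of its eigenvectors. In \cite{DE02,KN04} the Jacobians were inferred from the known
distributions of classical matrix ensembles, and \cite{KN04} asked for direct derivations in the two
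Hessenberg cases.

These were supplied by Forrester and Rains \cite[Theorem 2]{FR06}, who pass through the moments of
the spectral measure. Their proof rests on the evaluation of three determinants of confluent
Vandermonde type, and on product formulas for the discriminant of the matrix. Moments are also the
intermediate variables in the later treatments of the tridiagonal models in \cite{DN12,GBV21}.
A second method, due to Deift for tridiagonal matrices, is to write a symplectic volume in both sets
of variables. Killip and Nenciu \cite{KN07} carried this out in the unitary case, and Cantero and
Simon \cite{CS09} gave a version based on orthogonal polynomials. There the work lies in finding the
Poisson brackets of the spectral data.

The purpose of this article is to prove both parts of \cite[Theorem 2]{FR06}, constants included,
with none of these ingredients. We need only the rank 1 formula
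\begin{equation}\label{rk1}
\det(X+ab^\dagger)=(1+b^\dagger X^{-1}a)\det X
\end{equation}
and the invariance of a determinant under transposition.

The proof compares the spectra of two matrices of consecutive sizes through the residues of a rational
function and of its reciprocal. That device goes back to Dixon \cite{Di05} and Anderson
\cite{An91}. It is used to find eigenvalue densities recursively in \cite{FR05,DF10} and in
\cite[Sections 4 and 5]{FR06}, where it rests on the evaluation of a Cauchy determinant. Our
observation is that for the Jacobian this determinant occurs twice and cancels. The closest earlier
result known to us is that of Vaninsky \cite{Va03}, who showed by computing Poisson brackets that the
poles and the zeros of the Weyl function of a tridiagonal matrix both give canonical coordinates.

In Section 2 the cancellation is isolated as a lemma and illustrated on tridiagonal matrices.
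In Section 3 the required residues are found for Hessenberg matrices, and the two Jacobians are
deduced.

\section{A cancellation, and the Jacobian for tridiagonal matrices}

All calculations are local, and equalities between wedge products are understood up to sign. An empty
product is $1$. For real functions $x_1,\dots,x_n$ and positive functions $u_1,\dots,u_n$ write
$$
d\vec x:=\bigwedge_{j=1}^n dx_j,\qquad
d\log\vec u:=\bigwedge_{j=1}^n d\log u_j,\qquad
\Omega(u):=\bigwedge_{j=1}^{n-1}d\log\frac{u_j}{u_n}.
$$
Thus $\Omega(u)$ is unchanged when all the $u_j$ are multiplied by the same positive function.

Suppose that positive functions $\nu_1,\dots,\nu_m$ are normalized by $\sum_k c_k\nu_k=1$, with
constants $c_k>0$. Then $\nu_m$ is a function of the ratios $\nu_k/\nu_m$, so for any positive
function $s$
\begin{equation}\label{scale}
d\log(s\vec\nu)=\Omega(\nu)\wedge d\log(s\nu_m)=\Omega(\nu)\wedge d\log s .
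\end{equation}
In particular let $\mu_j=q_j^2$ with $q_j>0$ and $\sum_{j=1}^n\mu_j=1$, and let $s$ be a further
independent variable. Comparing (\ref{scale}) with
$d(s\vec\mu)=s^{n-1}d\mu_1\wedge\cdots\wedge d\mu_{n-1}\wedge ds$ gives
\begin{equation}\label{Oq}
\Omega(\mu)=\frac{d\mu_1\wedge\cdots\wedge d\mu_{n-1}}{\mu_1\cdots\mu_n}
=\frac{2^{n-1}}{q_n\prod_{j=1}^nq_j}\,dq_1\wedge\cdots\wedge dq_{n-1}.
\end{equation}

The cancellation is the following. Its mechanism is the classical one by which a transformation with
a generating function preserves volume.

\begin{lemma}\label{L}
Let $x_1,\dots,x_n,y_1,\dots,y_m$ be smooth real functions on a manifold, and let
\begin{equation}\label{uw}
u_j=A_j(x)\prod_{k=1}^mK(x_j-y_k)\quad(j\le n),\qquad
w_k=B_k(y)\prod_{j=1}^nK(x_j-y_k)\quad(k\le m),
\end{equation}
where $A_j$, $B_k$ and $K$ are smooth and positive near the values of their arguments. Then
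\begin{align}
d\vec x\wedge d\log\vec u&=d\vec y\wedge d\log\vec w &&\text{if } m=n,\label{L1}\\
d\vec x\wedge\Omega(u)&=d\vec y\wedge d\log\vec w\wedge d(x_1+\cdots+x_n)&&\text{if } m=n-1.\label{L2}
\end{align}
\end{lemma}

\begin{proof}
Put $C_{jk}=(\log K)'(x_j-y_k)$. In a wedge product containing $d\vec x$ we may replace $d\log u_j$
by $-\sum_kC_{jk}\,dy_k$. In one containing $d\vec y$ we may replace $d\log w_k$ by
$\sum_jC_{jk}\,dx_j$. So both sides of (\ref{L1}) equal $\det C\;d\vec x\wedge d\vec y$.
In (\ref{L2}) the coefficient of $d\vec x\wedge d\vec y$ on the left is
$\det[C_{jk}-C_{nk}]_{j,k<n}$, and on the right it is the determinant of $C$ with a column of $1$'s
appended. Subtracting the last row of the latter from the other rows shows that they agree.
\end{proof}

The simplest application, which is not needed in Section 3, is to \cite[Theorem 1]{FR06}.
Let $T$ be real symmetric and tridiagonal, with diagonal $a_n,\dots,a_1$ and off-diagonal
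$b_{n-1},\dots,b_1>0$, read from the top. An eigenvector is determined by its first component. Hence
the eigenvalues $x_1,\dots,x_n$ are simple, and the unit eigenvectors can be taken to have first
components $q_j>0$.

\begin{thm}
We have
$$
d\vec a\wedge d\vec b=\frac{\prod_{j=1}^{n-1}b_j}{q_n\prod_{j=1}^nq_j}\;
d\vec x\wedge dq_1\wedge\cdots\wedge dq_{n-1}.
$$
\end{thm}

\begin{proof}
Let $\mu_j=q_j^2$ and $P(z)=\det(z-T)$. Let $y_k$, $\nu_k$, $Q$ be the counterparts of $x_j$, $\mu_j$,
$P$ for $T$ with its first row and column deleted. Cramer's rule and the Schur complement formula give
$$
\frac{Q(z)}{P(z)}=\sum_{j=1}^n\frac{\mu_j}{z-x_j},\qquad
\frac{P(z)}{Q(z)}=z-a_n-\sum_{k=1}^{n-1}\frac{b_{n-1}^2\nu_k}{z-y_k}.
$$
So $\mu_j=|Q(x_j)/P'(x_j)|$ and $b_{n-1}^2\nu_k=|P(y_k)/Q'(y_k)|$, which is (\ref{uw}) with
$K(t)=|t|$. Since $\sum x_j=a_n+\sum y_k$, (\ref{L2}) and (\ref{scale}) give
$$
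d\vec x\wedge\Omega(\mu)=d\vec y\wedge\Omega(\nu)\wedge d\log b_{n-1}^2\wedge da_n .
$$
By induction $d\vec x\wedge\Omega(\mu)=2^{n-1}d\vec a\wedge d\log\vec b$. Now use (\ref{Oq}).
\end{proof}

\section{The Jacobians for unitary and real orthogonal Hessenberg matrices}

\subsection{Preliminaries}

Let $|\alpha_k|<1$ for $k=0,\dots,N-2$, and $|\alpha_{N-1}|=1$. Put $\alpha_{-1}=-1$ and
$\rho_k=(1-|\alpha_k|^2)^{1/2}$. The Hessenberg matrix $H=H(\alpha_0,\dots,\alpha_{N-1})$, with rows
and columns labelled $0,\dots,N-1$, has entries
\begin{equation}\label{H}
H_{i+1,i}=\rho_i,\qquad H_{i,j}=-\alpha_{i-1}\bar\alpha_j\prod_{l=i}^{j-1}\rho_l\quad(i\le j),
\end{equation}
and zeros elsewhere. For $N\ge2$ and $|\tau|=1$, comparison of entries gives the factorization
(standard for $\tau=1$, see \cite{AGR91})
\begin{equation}\label{fac}
H=\left(\begin{bmatrix}\bar\alpha_0&\tau\rho_0\\ \rho_0&-\tau\alpha_0\end{bmatrix}\oplus I_{N-2}\right)
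(1\oplus\hat H),\qquad \hat H:=H(\tau\alpha_1,\dots,\tau\alpha_{N-1}).
\end{equation}
Here one uses that multiplying the parameters by $\tau$ multiplies the top row by $\bar\tau$ and
leaves the other rows alone. By induction $H$ is unitary. As the $\rho_i$ are positive, a left
eigenvector is determined by its first component. So the eigenvalues $\lambda_j=e^{i\theta_j}$ are
simple, and the \emph{weights} $\mu_j$, the squared moduli of the first components of the unit
eigenvectors, are positive with sum $1$. The $\theta_j$ and $\mu_j$ are therefore locally smooth
functions of the parameters.

Write $P(z)=\det(z-H)$, and let $\xi_k=e^{i\psi_k}$, $\nu_k$ and $Q$ be the eigenvalues, weights and
characteristic polynomial of $\hat H$. Following Bourgade, Nikeghbali and Rouault \cite{BNR09}, we
choose $\tau$ so that the first factor in (\ref{fac}) is a complex reflection. Thus we set
\begin{equation}\label{rs}
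c:=1-\alpha_0=re^{i\omega}\quad(r>0),\qquad \tau:=\bar c/c=e^{-2i\omega},\qquad
s:=\rho_0^2/r=2\cos\omega-r .
\end{equation}

\begin{prop}\label{P}
We have
\begin{equation}\label{dets}
\det H=-\tau\det\hat H,\qquad P(1)=\bar c\,Q(1).
\end{equation}
If $P(1)\ne0$, then
\begin{equation}\label{res}
\frac{\mu_j}{r}=\frac{|Q(\lambda_j)|}{|(1-\lambda_j)P'(\lambda_j)|},\qquad
s\nu_k=\frac{|P(\xi_k)|}{|(1-\xi_k)Q'(\xi_k)|},
\end{equation}
and in particular $\lambda_j\neq\xi_k$ for all $j,k$.
\end{prop}

\begin{proof}
Taking determinants in (\ref{fac}) gives the first identity. Let $V=1\oplus\hat H$, and let
$v=(\bar c,-\rho_0,0,\dots,0)^T$ be the first column of $I-H$. Since $1+\tau\alpha_0=\rho_0^2/c$, the
first factor in (\ref{fac}) equals $I-vv^\dagger/c$. Its inverse is its adjoint, so
$$
H=V-vv^\dagger V/c,\qquad V=H-vv^\dagger H/\bar c .
$$
The components of $v$ along the eigenvectors of $V$ have squared moduli $|c|^2$ and $\rho_0^2\nu_k$.
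Those along the eigenvectors of $H$ have squared moduli $|1-\lambda_j|^2\mu_j$. Two applications of
(\ref{rk1}) therefore give
\begin{align}
\frac{P(z)}{(z-1)Q(z)}&=1+\frac{\bar c}{z-1}+\frac{\rho_0^2}{c}\sum_{k=1}^{N-1}\frac{\xi_k\nu_k}{z-\xi_k},
\label{pf1}\\
\frac{(z-1)Q(z)}{P(z)}&=1+\frac1{\bar c}\sum_{j=1}^N\frac{\lambda_j|1-\lambda_j|^2\mu_j}{z-\lambda_j}.
\label{pf2}
\end{align}
Multiplying (\ref{pf1}) by $(z-1)Q(z)$ and setting $z=1$ shows that $P(1)=\bar c\,Q(1)$. If this is not
zero then no $\lambda_j$ or $\xi_k$ equals $1$, and the moduli of the residues at these points give
(\ref{res}).
\end{proof}

The second identity in (\ref{dets}) is known from \cite{BNR09}, and expansions of the type
(\ref{pf1}) occur in \cite[Section 4]{FR06}. What matters here is to use (\ref{pf1}) and (\ref{pf2})
together, because the pair (\ref{res}) has the form (\ref{uw}).

\subsection{Calculation of the Jacobians}

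We can now prove \cite[Theorem 2]{FR06}. Write $d^2\alpha=d\,{\rm Re}\,\alpha\wedge d\,{\rm Im}\,\alpha$.

\begin{thm}\label{main}
{\rm(i)} Let $N=n$, $\alpha_{n-1}=e^{i\phi}$ and $q_j=\mu_j^{1/2}$. Then
$$
d^2\alpha_0\wedge\cdots\wedge d^2\alpha_{n-2}\wedge d\phi
=J\,d\vec\theta\wedge dq_1\wedge\cdots\wedge dq_{n-1},
$$
where
\begin{equation}\label{J1}
J=\frac{\prod_{k=0}^{n-2}(1-|\alpha_k|^2)}{q_n\prod_{j=1}^nq_j}.
\end{equation}

\noindent
{\rm(ii)} Let $N=2n$, with the $\alpha_k$ real and $\alpha_{2n-1}=-1$, so that $H$ is real orthogonal
with determinant $+1$. Write its eigenvalues as $e^{\pm i\theta_j}$, $0<\theta_j<\pi$, each with weight
$\frac12q_j^2$, where $q_j>0$ $(j=1,\dots,n)$. Then
$$
d\alpha_0\wedge\cdots\wedge d\alpha_{2n-2}=J\,d\vec\theta\wedge dq_1\wedge\cdots\wedge dq_{n-1},
$$
where
\begin{equation}\label{J2}
J=\frac{2^{n-1}}{q_n\prod_{j=1}^nq_j}\;
\prod_{k=0}^{2n-2}\frac{1-\alpha_k^2}{(1-\alpha_k)^{1/2}(1+(-1)^k\alpha_k)^{1/2}}.
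\end{equation}
\end{thm}

\begin{proof}
(i) By (\ref{Oq}) the assertion is that
\begin{equation}\label{U}
d\vec\theta\wedge\Omega(\mu)=\Big(\bigwedge_{k=0}^{n-2}\frac{2\,d^2\alpha_k}{\rho_k^2}\Big)\wedge d\phi .
\end{equation}
For $n=1$ this holds because $e^{i\theta_1}=e^{-i\phi}$. Let $n\ge2$. Iterating (\ref{dets}) shows
that, given the other parameters, $P(1)$ vanishes for just one value of $\alpha_{n-1}$. By continuity
we may thus assume $P(1)\ne0$.

According to (\ref{res}), Lemma \ref{L} applies with $x=\theta$, $y=\psi$, $u=\mu/r$, $w=s\nu$ and
$K(t)=|e^{it}-1|$. By (\ref{dets}), $\sum\theta_j=\sum\psi_k+\pi-2\omega$ modulo $2\pi$. By (\ref{rs}),
$d^2\alpha_0=r\,dr\wedge d\omega=r\,ds\wedge d\omega$. So (\ref{L2}) and (\ref{scale}) give
$$
d\vec\theta\wedge\Omega(\mu)=d\vec\psi\wedge\Omega(\nu)\wedge\frac{2\,ds\wedge d\omega}{s}
=d\vec\psi\wedge\Omega(\nu)\wedge\frac{2\,d^2\alpha_0}{\rho_0^2}.
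$$
Now insert (\ref{U}) for $\hat H$, whose parameters are $\tau\alpha_1,\dots,\tau\alpha_{n-1}$. In the
presence of $d^2\alpha_0$ we may treat $\tau$ as a constant, and a fixed rotation preserves
$d^2\alpha_k/\rho_k^2$ and $d\phi$. This proves (\ref{U}) for $H$.

\medskip
(ii) For the induction we allow any size $N$, with real parameters and $\alpha_{N-1}=-1$. Then $\tau=1$
and $s=1+\alpha_0$, the matrix $\hat H$ is of the same kind, and (\ref{dets}) gives
\begin{equation}\label{P1}
\det(I-H)=2\prod_{k=0}^{N-2}(1-\alpha_k)\ne0 .
\end{equation}
The spectrum is simple, closed under conjugation and does not contain $1$. So it consists of
$n=\lfloor N/2\rfloor$ pairs $e^{\pm i\theta_j}$, $0<\theta_j<\pi$, together with $-1$ if $N$ is odd.
Conjugate eigenvalues have equal weights. Let $\mu$ now list one weight for each pair, followed by the
weight of $-1$ if it is present, and put $x_j=\log(2+2\cos\theta_j)$. Define $\nu$ and $y_k$ in the
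same way for $\hat H$. We claim that
\begin{equation}\label{step}
d\vec x\wedge\Omega(\mu)=d\vec y\wedge d\log(s\vec\nu).
\end{equation}

The denominators in (\ref{res}) are smooth functions of $x$ alone and of $y$ alone, respectively.
In the numerators, with $K(t)=|e^t-1|$, a conjugate pair of roots contributes
$$
|\lambda_j-\xi_k||\lambda_j-\bar\xi_k|=|\xi_k-\lambda_j||\xi_k-\bar\lambda_j|
=|2\cos\theta_j-2\cos\psi_k|=e^{y_k}K(x_j-y_k).
$$
At the point $-1$ a pair contributes $|1+\lambda_j|^2=e^{x_j}$ or $|1+\xi_k|^2=e^{y_k}$. A root at
$-1$ contributes $|1+\lambda_j|$ or $|1+\xi_k|$, which can be absorbed in $A_j(x)$ or $B_k(y)$.

If $N=2n+1$, it follows that $u_j=\mu_j/\mu_{n+1}$ and $w_k=s\nu_k$ have the form (\ref{uw}) with
$m=n$, and (\ref{L1}) is (\ref{step}). If $N=2n$, then $u_j=\mu_j/(re^{y_1+\cdots+y_{n-1}})$ and
$w_k=s\nu_k$ $(k<n)$ have the form (\ref{uw}) with $m=n-1$, while the weight of $-1$ satisfies
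$s\nu_n=B_n(y)\,e^{x_1+\cdots+x_n}$. So we may replace $d(x_1+\cdots+x_n)$ by $d\log(s\nu_n)$ in
(\ref{L2}), and again (\ref{step}) results.

By (\ref{scale}) the right side of (\ref{step}) is $d\vec y\wedge\Omega(\nu)\wedge d\log(1+\alpha_0)$.
Induction from $N=1$, where all the products are empty, gives
\begin{equation}\label{O}
d\vec x\wedge\Omega(\mu)=\bigwedge_{k=0}^{N-2}\frac{d\alpha_k}{1+\alpha_k}.
\end{equation}

It remains to return to the $\theta_j$ when $N=2n$. By (\ref{H}), conjugating $-H$ by
${\rm diag}(1,-1,1,\dots)$ gives the Hessenberg matrix with parameters $(-1)^{k+1}\alpha_k$, so
(\ref{P1}) also evaluates $\det(I+H)$. Since
$|dx_j/d\theta_j|=\tan(\theta_j/2)=|1-\lambda_j|/|1+\lambda_j|$,
$$
d\vec x=\Big(\frac{\det(I-H)}{\det(I+H)}\Big)^{1/2}d\vec\theta
=\prod_{k=0}^{2n-2}\Big(\frac{1-\alpha_k}{1+(-1)^k\alpha_k}\Big)^{1/2}d\vec\theta .
$$
Finally $\Omega(\mu)=\Omega(2\mu)$ is given by the last expression in (\ref{Oq}). Substituting both in
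(\ref{O}) yields (\ref{J2}).
\end{proof}

We remark that the discriminant formula, which is an input to the proof in \cite{FR06} and was not used
above, also follows from Proposition \ref{P}. Take the products of (\ref{res}) over all $j$ and over
all $k$, and use $\prod_j|Q(\lambda_j)|=\prod_k|P(\xi_k)|$ and $|P(1)|=r|Q(1)|$. This shows that
$\prod_j\mu_j|P'(\lambda_j)|=\rho_0^{2(N-1)}\prod_k\nu_k|Q'(\xi_k)|$, the condition $P(1)\neq0$ being
removed by continuity. By induction, in the setting of (i),
$$
\prod_{j=1}^n\mu_j\prod_{1\le j<k\le n}|\lambda_j-\lambda_k|^2=\prod_{l=0}^{n-2}\rho_l^{2(n-1-l)} .
$$
Multiplying (\ref{U}) by the power $\beta/2$ of this identity recovers the realization of (\ref{cbe})
by independent parameters found in \cite{KN04}.

\end{document}
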